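\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\HF}{\underline{HF}^+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}

\title{The twisted Floer homology of torus bundles from five polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ai and Peters showed that the Heegaard Floer homology of a torus bundle, twisted by a class which is nonzero on the fiber, has rank one over the universal Novikov ring. We prove this directly from the definition. The only holomorphic disks we count are one bigon and four hexagons.
\end{abstract}

\maketitle

\section{Introduction}
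\label{section:intro}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OSzAnn1,OSzAnn2} recognizes fibrations over the circle. When the fiber has genus at least two, the extremal summand of $HF^+$ is $\mathbb{Z}$ \cite{OSzSympl}, and Ni \cite{Ni} established a converse. For torus fibers one has to twist the coefficients. Let $\Lambda$ be the universal Novikov ring, that is, the field of series $\sum_{r\in\R}a_rt^r$ with $a_r\in\R$ which have finitely many nonzero terms below any given exponent. A class $[\omega]\in H^2(Y;\R)$ determines a $\Lambda$--vector space $\HF(Y;\Lambda_\omega)$. We give a short proof of the following result, which is the main theorem of \cite{AP}, where it is stated for integral classes.

\begin{theorem}[Ai--Peters]
\label{theorem:main}
Let $Y$ be a closed oriented $3$--manifold fibering over the circle with fiber a torus $F$. If $[\omega]\in H^2(Y;\R)$ satisfies $\omega(F)\neq0$, then
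\[
\HF(Y;\Lambda_\omega)\cong\Lambda ,
\]
and this group is supported in a torsion Spin$^c$ structure.
\end{theorem}

Ai and Peters construct a twisted surgery exact triangle by counting holomorphic triangles, rectangles and pentagons. They combine it with a K\"unneth formula to reduce to $0$--surgery on the trefoil, whose universally twisted homology had been computed by Ozsv\'ath and Szab\'o.

A second approach uses the Heegaard diagram of a mapping torus from \cite{OSzContact}. Wu \cite{Wu} applied it to $T^3$ and observed that his argument carries over to other torus bundles. Lekili \cite[Theorem 14]{Lekili} treated all torus bundles, for the class dual to a section and the Spin$^c$ structures with $\langle c_1,F\rangle=0$. This diagram is not admissible, so both authors work in perturbed Floer homology, an extension of the theory to inadmissible diagrams in which the differential is an infinite series.

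Our starting point is their diagram. The eight generators and four hexagons used below, and the idea of cancelling generators by lowest order terms, come from these papers. Winding and area filtrations go back to \cite{OSzAnn1,OSzAnn2}. What we add is the following observation. After winding, a single finger move makes the diagram admissible, and for any $\omega$ as in the theorem the regions can be weighted so that the four hexagons and the bigon at the fingertip are lighter than all other disks. These five polygons pair off the relevant generators, and the theorem follows by comparing ranks of finite matrices. No exact triangle, perturbed theory, adjunction inequality or previously computed Floer group is needed.

\begin{rem}
The monopole counterpart of Theorem \ref{theorem:main} is \cite[Theorem 42.7.1]{KM}. A converse to Theorem \ref{theorem:main} is proved in \cite{AiN}.
\end{rem}

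Section \ref{section:review} recalls the twisted complex and proves the rank comparison. In Section \ref{section:diagram} we construct the diagram and deduce Theorem \ref{theorem:main}.

\section{Review of twisted coefficients}
\label{section:review}

\subsection{The $\omega$--twisted complex}

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,z)$ be a pointed Heegaard diagram for $Y$. Its \emph{regions} are the components of the complement of the curves. We identify a class $\phi\in\pi_2(\x,\y)$ with its domain, an integral combination of regions, and write $n_r(\phi)$ for its multiplicity at a point $r$. A \emph{periodic domain} is a combination $P$ of regions with $n_z(P)=0$ whose boundary is a sum of whole curves. Capping off the boundary identifies the group of periodic domains with $H_2(Y;\mathbb{Z})$.

A cocycle $\omega$ assigns a real number $\omega(\phi)$ to each $\phi$. This number is additive under juxtaposition, is zero on $\Sigma$, and is given by $[\omega]$ on periodic domains. The complex $\underline{CF}^+(Y,\s;\Lambda_\omega)$ has a $\Lambda$--basis $[\x,i]$, where $\s_z(\x)=\s$ and $i\geq0$, and
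\begin{equation}
\label{eq:d}
\partial[\x,i]=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\widehat{\mathcal M}(\phi)\,t^{\omega(\phi)}\,[\y,i-n_z(\phi)].
\end{equation}
Terms with $i-n_z(\phi)<0$ are omitted. We use three standard facts.

\begin{enumerate}
\item[(F1)] Suppose the diagram is \emph{weakly admissible}, meaning that every nonzero periodic domain has multiplicities of both signs. Then \eqref{eq:d} is a finite sum over nonnegative domains, $\partial^2=0$, and the homology is the invariant $\HF(Y,\s;\Lambda_\omega)$. For torsion $\s$ the complex is relatively $\mathbb{Z}$--graded, with finite dimension in each degree. See \cite[Sections 3 and 4]{OSzAnn1} and \cite[Section 8]{OSzAnn2}.

\item[(F2)] In any diagram, a periodic domain $P$ satisfies
\[
\langle c_1(\s_z(\x)),P\rangle=e(P)+2n_{\x}(P)
\]
\cite[Proposition 7.5]{OSzAnn2}. Here $e$ is the Euler measure, which is linear and takes the value $\chi(R)-k/4$ on a region $R$ with $k$ corners. The number $n_\x(P)$ is the sum, over the coordinates of $\x$, of the average multiplicity of $P$ in the four adjacent quadrants.

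\item[(F3)] Call $\phi\in\pi_2(\x,\y)$ a \emph{polygon} if its domain is an embedded $2k$--gon with convex corners which contains no coordinates of $\x$ or $\y$ other than these corners. Then $\mu(\phi)=1$ and $\#\widehat{\mathcal M}(\phi)=\pm1$. See \cite[Lemma 9.11]{Ra}, and also \cite[Lemma 3.11]{OSzCube}. We need only $k=1$ and $k=3$.
\end{enumerate}

\subsection{Lowest order terms}

\begin{definition}
A \emph{weight} for $\omega$ is a real linear function $A$ on combinations of regions such that
\begin{itemize}
\item for some real $\epsilon\neq0$, of either sign, $\omega(P)=\epsilon A(P)$ for all periodic domains $P$;
\item $A(\phi)\geq1$ for every nonzero nonnegative domain $\phi\in\pi_2(\x,\y)$.
\end{itemize}
A nonnegative domain $\phi\in\pi_2(\x,\y)$ is \emph{lightest} if $A(\phi)=1$.
\end{definition}

\begin{lemma}
\label{lemma:rank}
Let $A$ be a weight for $\omega$ on a weakly admissible diagram. Suppose that the generators representing $\s$ are partitioned into pairs, and that the lightest domains between these generators consist of exactly one polygon for each pair, running from one member to the other.
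\begin{enumerate}
\item If none of these polygons contains $z$, then $\HF(Y,\s;\Lambda_\omega)=0$.
\item If exactly one contains $z$ and $\s$ is torsion, then $\HF(Y,\s;\Lambda_\omega)\cong\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $\epsilon A(\phi)-\omega(\phi)-\epsilon A(\Sigma)n_z(\phi)$ is additive and vanishes on $\pi_2(\x,\x)$. It therefore equals $\lambda(\x)-\lambda(\y)$ on $\pi_2(\x,\y)$, for some function $\lambda$ on generators. Rescaling $[\x,i]$ by $t^{\lambda(\x)+i\epsilon A(\Sigma)}$ replaces $t^{\omega(\phi)}$ in \eqref{eq:d} by $t^{\epsilon A(\phi)}$.

Now the entries of $t^{-\epsilon}\partial$ are finite sums $\sum_{r\geq0}c_rt^{\epsilon r}$. By (F3), their constant terms $c_0$ form the matrix of the map $\partial_0$ which sends $[\x,i]$ to $\pm[\y,i-n_z(\phi)]$ for each lightest $\phi\in\pi_2(\x,\y)$, and sends the other basis elements to zero. Taking the constant term of such sums is a ring homomorphism. So if a minor of $\partial_0$ is nonzero, then so is the corresponding minor of $\partial$.

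(1) On the finite-dimensional subcomplex spanned by the $[\x,i]$ with $i\leq n$, the rank of $\partial_0$ is half the dimension. The rank of $\partial$ is at least as large, so this subcomplex is acyclic. The whole complex is the union of these subcomplexes, so it is acyclic too.

(2) The homology of $\partial_0$ is spanned by $[\x,0]$, where $\x$ is the initial generator of the polygon containing $z$. Let $k_0$ be the degree of $[\x,0]$. Let $C_k$ be the chain group in degree $k$, and let $\rho_k\geq\rho^0_k$ be the ranks of $\partial$ and $\partial_0$ on $C_k$. For $k\neq k_0$ we have
\[
\rho_k+\rho_{k+1}\leq\dim C_k=\rho^0_k+\rho^0_{k+1},
\]
which forces $\rho_k=\rho_k^0$ and $\rho_{k+1}=\rho_{k+1}^0$. So the ranks agree in every degree, and the homology of $\partial$ is also one-dimensional.
\end{proof}

\section{A Heegaard diagram for torus bundles}
\label{section:diagram}

In this section we build a diagram to which Lemma \ref{lemma:rank} applies, and then prove Theorem \ref{theorem:main}.

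\subsection{Four hexagons}

Let $T=\R^2/\mathbb{Z}^2$, let $D_p$ and $D_q$ be small round disks about $p=(0,0)$ and $q=(\frac12,\frac12)$, and let $T^\circ$ be the complement of their interiors. Let $a_1,a_2$ be the horizontal and vertical circles through $p$, and let $b_1,b_2$ be the vertical and horizontal circles through $q$. These circles cut $T^\circ$ into four hexagons $H_1,\dots,H_4$, numbered as in Figure \ref{fig:hex}.

Fix a point of $\partial D_p$ in the middle of a side of $H_1$, and a point of $\partial D_q$ in the middle of a side of $H_2$. Join them in $T^\circ$ by an embedded arc $\gamma$ missing $a_1\cup a_2$, and by an embedded arc $\gamma'$ missing $b_1\cup b_2$. We may represent the monodromy of $Y$ by a diffeomorphism $f$ which is the identity on $D_p\cup D_q$ and satisfies $f(\gamma')=\gamma$. Indeed, both arcs cut $T^\circ$ into a one-holed torus, so some diffeomorphism has these two properties. Its mapping class can then be changed at will by a diffeomorphism supported outside a disk containing $D_p\cup\gamma\cup D_q$.

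Write $Y=T\times[-1,1]/(v,-1)\sim(f(v),1)$. The genus three handlebodies
\begin{align*}
U_\alpha&=\big(\overline{T\setminus D_p}\times[0,1]\big)\cup\big(D_q\times[-1,0]\big),\\
U_\beta&=\big(\overline{T\setminus D_q}\times[-1,0]\big)\cup\big(D_p\times[0,1]\big)
\end{align*}
form a Heegaard splitting of $Y$. After collapsing the two tubes, the surface $\Sigma=\partial U_\alpha$ is the double $\Sigma_0\cup\Sigma_1$ of $T^\circ$, where $\Sigma_s=T^\circ\times\{s\}$. For $j=1,2$ the attaching curves are
\begin{align*}
\alpha_0&=\partial D_q, & \alpha_j&=(a_j\text{ in }\Sigma_0)\cup(a_j\text{ in }\Sigma_1),\\
\beta_0&=\partial D_p, & \beta_j&=(b_j\text{ in }\Sigma_0)\cup(f(b_j)\text{ in }\Sigma_1).
\end{align*}
They bound the evident horizontal and vertical disks, and we make them transverse by perturbing $f$. From now on the hexagons are taken in $\Sigma_0$ and the arc $\gamma$ in $\Sigma_1$. The interior of $\gamma$ misses all the curves. Put the basepoint $z$ in $H_1$.

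\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=4.6]
\draw[red,thick] (.12,0)--(.88,0) (.12,1)--(.88,1) (0,.12)--(0,.88) (1,.12)--(1,.88);
\draw[red,thick] (.5,.5) circle (.12);
\draw[blue,thick] (.5,0)--(.5,.38) (.5,.62)--(.5,1) (0,.5)--(.38,.5) (.62,.5)--(1,.5);
\draw[blue,thick] (.12,0) arc (0:90:.12);
\draw[blue,thick] (1,.12) arc (90:180:.12);
\draw[blue,thick] (.88,1) arc (180:270:.12);
\draw[blue,thick] (0,.88) arc (270:360:.12);
\draw[blue,dashed] (.541,.387) .. controls (.63,.24) and (.76,.37) .. (.613,.459);
\node at (.622,.378) {\small $B$};
\node at (.27,.27) {$H_1$};
\node at (.78,.22) {$H_2$};
\node at (.75,.75) {$H_3$};
\node at (.25,.75) {$H_4$};
\node at (.36,.11) {$z$};
\fill (.5,0) circle (.011);
\node[below] at (.5,0) {$u_1$};
\fill (0,.5) circle (.011);
\node[left] at (0,.5) {$u_2$};
\node[red,below] at (.75,0) {$\alpha_1$};
\node[red,left] at (0,.75) {$\alpha_2$};
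\node[red] at (.5,.55) {$\alpha_0$};
\node[blue,right] at (.5,.9) {$\beta_1$};
\node[blue,above] at (.9,.5) {$\beta_2$};
\node[blue] at (.02,.02) {$\beta_0$};
\end{tikzpicture}
\end{center}
\caption{\label{fig:hex} The half $\Sigma_0$ of the diagram, with opposite sides identified. The dashed arc is the tip of the finger introduced in Section \ref{subsection:weights}.}
\end{figure}

The periodic domain $\Sigma_1$ caps off to a fiber, cooriented by the direction in which $[-1,1]$ increases. We orient $F$ accordingly. Since the base circle can be traversed in either direction, \emph{the construction can be carried out for either orientation of $F$}.

Every generator has one coordinate on $\alpha_0$, another on $\beta_0$, and a third in the interior of $\Sigma_0$ or of $\Sigma_1$. If the third lies in $\Sigma_0$, it is $u_1=a_1\cap b_1$ or $u_2=a_2\cap b_2$, and in each case there are two choices for each of the other coordinates. This gives eight generators. Each of them is a triple of alternate corners of exactly one hexagon. We can therefore name them $\x_k,\y_k$ for $1\leq k\leq4$, so that $H_k\in\pi_2(\x_k,\y_k)$.

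\begin{lemma}
\label{lemma:chern}
Every generator $\x$ other than these eight has $\langle c_1(\s_z(\x)),F\rangle=2$. The Spin$^c$ structure $\s_z(\x_1)$ is torsion.
\end{lemma}

\begin{proof}
For the first claim, apply (F2) with $e(\Sigma_1)=-2$ and $n_\x(\Sigma_1)=\frac12+\frac12+1$.

For the second, let $P$ be a periodic domain, with multiplicities $h_1=0,h_2,h_3,h_4$ on the hexagons. Since $P$ has no corner at $u_1$, we have $h_1+h_3=h_2+h_4$, so the mean of the four multiplicities is $h=(h_2+h_4)/2$. Let $k$ and $l$ be the jumps of $P$ across $\beta_0$ and $\alpha_0$, going from $\Sigma_0$ to $\Sigma_1$. All four hexagons meet at one coordinate of $\x_1$. Of the coordinates on $\alpha_0$ and $\beta_0$, one lies between $H_1$ and $H_2$ and the other between $H_1$ and $H_4$. Hence
\[
n_{\x_1}(P)=h+\tfrac12(h_2+h_4+k+l)=2h+\tfrac12(k+l).
\]

Now fill in $D_p$ and $D_q$ in both $\Sigma_0$ and $\Sigma_1$, extending $P$ radially. The four disks add $h$, $h$, $h+k$ and $h+l$ to the Euler measure. The result is a $2$--chain on two flat tori whose boundary is a combination of essential simple closed curves. Such curves are isotopic to geodesics and so have total geodesic curvature zero. By Gauss--Bonnet, this $2$--chain has Euler measure zero. Thus $e(P)=-4h-k-l$, and (F2) gives $\langle c_1(\s_z(\x_1)),P\rangle=0$.
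\end{proof}

\subsection{Admissibility and weights}
\label{subsection:weights}

Let $w$ be a point just beside $\gamma$. For a periodic domain $P$, let $m_j(P)$ be the coefficient of $\alpha_j$ in $\partial P$. If $m_1(P)=m_2(P)=0$, then subtracting a multiple of $\Sigma_1$ leaves a periodic domain bounded by $\beta$ curves only, and such a domain is zero. Since $n_w(\Sigma_1)=1$, the functions $n_w,m_1,m_2$ span the dual of $H_2(Y;\R)$, and
\[
[\omega]=\omega(F)\,(n_w+\kappa_1m_1+\kappa_2m_2)
\]
for some $\kappa_1,\kappa_2\in\R$. Fix an integer $N>1+|\kappa_1|+|\kappa_2|$. We modify the diagram by two isotopies, neither of which changes these functions.

\emph{Winding.} The complement of $\alpha_1\cup\alpha_2\cup\gamma$ in $\Sigma_1$ is connected. So the interior of $\Sigma_1\setminus\gamma$ contains loops having any prescribed intersection numbers with $\alpha_1$ and $\alpha_2$. Take four points $r_1^\pm,r_2^\pm$ in the region of $w$. Drag them around loops with intersection numbers $(\pm N,0)$ and $(0,\pm N)$, pushing $\beta_1$ and $\beta_2$ ahead of them and keeping a neighborhood of $\gamma\cup w\cup\partial\Sigma_1$ fixed. Afterwards $w$ is joined to each of these points by a path which misses the $\beta$ curves and $\alpha_0$ and has the chosen intersection numbers with $\alpha_1,\alpha_2$. Hence, on periodic domains,
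\begin{equation}
\label{eq:wind}
n_{r_j^\pm}=n_w\pm Nm_j\qquad(j=1,2).
\end{equation}
This isotopy only changes the choice of $f$, so Lemma \ref{lemma:chern} still applies.

\emph{The finger move.} Push a thin finger of $\beta_0$ along $\gamma$ until it crosses $\alpha_0$ and enters $H_2$. This creates two intersection points $\theta_\pm\in\alpha_0\cap\beta_0$ and a bigon $B$ running from $\theta_+$ to $\theta_-$. From now on $H_1$ includes the finger. Thus $H_1$ and $H_2$ are still embedded hexagons, and they overlap in $B$. We call the five regions
\[
H_1-B,\quad H_2-B,\quad H_3,\quad H_4,\quad B
\]
\emph{inner} and the rest \emph{outer}. The points $w$ and $r_j^\pm$ lie in outer regions, and $z$ lies in $H_1-B$. The old generators keep their Spin$^c$ structures. The new ones come in pairs $\{\theta_+,v,v'\}$, $\{\theta_-,v,v'\}$, and each pair is joined by the polygon $B$.

\begin{proposition}
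\label{proposition:weight}
The resulting diagram is weakly admissible. It carries a weight for $\omega$ whose lightest domains are exactly $B,H_1,H_2,H_3,H_4$.
\end{proposition}

\begin{proof}
Let $P$ be a nonnegative periodic domain. By \eqref{eq:wind}, $n_w(P)\geq N|m_j(P)|$ for $j=1,2$. The multiplicity of $P$ is $0$ on $H_1-B$, hence $\pm m_2(P)$ on $H_2-B$, which lies across $\alpha_2$. Since $P$ has no corner at $\theta_+$, its multiplicity on $B$ is $\pm m_2(P)-n_w(P)$. Therefore
\[
n_w(P)\leq|m_2(P)|\leq n_w(P)/N .
\]
It follows that $n_w(P)=m_1(P)=m_2(P)=0$, so $P=0$. This proves admissibility.

Let $A_0$ take the value $0$ on $H_1-B$ and $H_2-B$, the value $1$ on $H_3$, $H_4$ and $B$, and the value $2$ on each outer region. On periodic domains, $A_0=v_0n_w+v_1m_1+v_2m_2$ for some $v\in\R^3$. The vector $(1,\kappa_1,\kappa_2)$ is interior to the cone spanned by $(1,\pm N,0)$ and $(1,0,\pm N)$, so $L(1,\kappa_1,\kappa_2)-v$ lies in this cone for large $L>0$. By \eqref{eq:wind} there are then $c_j^\pm\geq0$ such that
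\[
A=A_0+\sum_{j,\pm}c_j^\pm\, n_{r_j^\pm}
\]
equals $L\omega/\omega(F)$ on periodic domains. This $A$ is nonnegative on all regions, is at least $2$ on outer regions, and satisfies $A(B)=A(H_k)=1$ for all $k$.

It remains to show that a nonzero nonnegative domain $\phi\in\pi_2(\x,\y)$ with $A(\phi)\leq1$ is one of the five polygons. Such a domain contains no outer region, so
\[
\phi=\sum_k h_kH_k+nB,\qquad A(\phi)=\sum_k h_k+n,
\]
with integers $h_k\geq0$ and $n$. If $n=0$, then $\phi$ is a single hexagon. Suppose $n\neq0$. The part of $\partial\phi$ on $\beta_0$ is a path from a coordinate of one generator to a coordinate of the other, so its boundary is a difference of two points. This boundary contains $\pm n(\theta_+-\theta_-)$, and it has coefficient $\pm(h_k-h_{k+1})$ at the point of $\beta_0$ between $H_k$ and $H_{k+1}$. Hence $n=\pm1$ and all the $h_k$ are equal. Now $4h_1+n\leq1$ gives $h_1=0$, and so $\phi=B$.
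\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\s$ be a Spin$^c$ structure with $\langle c_1(\s),F\rangle\leq0$. By Lemma \ref{lemma:chern}, each generator representing $\s$ either is one of the $\x_k,\y_k$ or contains one of $\theta_\pm$. These generators are paired off by the polygons $H_1,\dots,H_4$ and $B$, which are the lightest domains by Proposition \ref{proposition:weight}. Only $H_1$ contains $z$, and its Spin$^c$ structure $\s_z(\x_1)$ is torsion by Lemma \ref{lemma:chern}. Lemma \ref{lemma:rank} therefore gives
\[
\HF(Y,\s;\Lambda_\omega)\cong
\begin{cases}
\Lambda&\text{if }\s=\s_z(\x_1),\\
0&\text{for all other $\s$ with }\langle c_1(\s),F\rangle\leq0.
\end{cases}
\]
In particular the group vanishes when $\langle c_1(\s),F\rangle<0$. The sign of $\omega(F)$ played no role, so the same argument with the opposite orientation of $F$ shows that it also vanishes when $\langle c_1(\s),F\rangle>0$. Summing over $\s$ gives $\HF(Y;\Lambda_\omega)\cong\Lambda$.
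\end{proof}

The signs of the five polygons were never used. The proof is therefore valid for every coherent orientation system, and for the Novikov ring over any field.

\end{document}
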